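\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\title{The complete orthogonality relations for the supergroup $U(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We obtain in closed form the orthogonality relations between any two
indecomposable projective representations of $U(m|n)$, for every degree of
atypicality. They determine the relations for all finite-dimensional
representations, completely reducible or not. We also compute the modified
dimensions of all indecomposable projective representations and prove a
completeness relation.
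\end{abstract}
\vfill
\begin{flushleft}
SHORT TITLE: Complete orthogonality relations for $U(m|n)$.
\end{flushleft}
\end{titlepage}

Integrals over the unitary supergroup occur in supermatrix models, in the
theory of disordered systems and in sigma models with a supergroup target.
For an ordinary compact group such integrals are organized by Schur's
relations. Their analogue for irreducible representations of $U(m|n)$ is
\begin{equation}
\int [dU]\,\D^{(s)}_{IJ}(U)\,\D^{(t)}_{LK}(U^{-1})
=(-1)^{\epsilon_J}\,\alpha_{\{t\}}\,\delta^{st}\,\delta_{IK}\,\delta_{JL},
\label{old}
\end{equation}
where $\epsilon_J$ is the parity of the index $J$. Alfaro, Medina and Urrutia
\cite{AMU1} showed that a covariant (undotted) representation has
$\alpha_{\{t\}}\neq0$ exactly when its Young tableau contains the $m\times n$
rectangle, and they computed the coefficient. They later treated the dotted
and mixed representations \cite{AMU2}. Relations in terms of highest weights
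go back to Berezin \cite{Ber}.

The coefficient in (\ref{old}) is non-zero only for typical representations,
and the span of their matrix elements does not even contain the constants.
The remaining functions come from the projective covers $P(\lambda)$ of the
atypical representations, which are reducible but indecomposable
\cite{SS,QS}. There are formulas for the integral itself \cite{SZ,CZ}, and
there are abstract orthogonality relations for Frobenius algebras \cite{Nak}.
For finite-dimensional Hopf algebras the integral is also known to be tied to
the modified trace on projective modules \cite{BBG}. For
$\mathfrak{gl}(m|n)$ this trace was evaluated on typical representations in
\cite{GP,GKP}. As far as we know, neither the orthogonality relations nor the
trace have been computed for general atypical $P(\lambda)$.

This letter computes both, for all $m$, $n$ and all weights. The main result
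is Eq.~(\ref{main}). In it the number $\alpha_{\{t\}}$ is replaced by an
operator $\bar\alpha\,e^{-W}$, where $\bar\alpha\neq0$ is an explicit constant
and $W$ is an explicit quadratic polynomial in the nilpotent parts of the
Casimir operators. The formula of \cite{AMU1} is the covariant typical case.
The modified dimensions are given in Eq.~(\ref{mdim}) and the completeness
relation in Eq.~(\ref{complete}).

Our method is to shift the weights by a parameter $z$, so that $P(\lambda)$
splits into typical pieces, and to sum their relations before setting $z=0$.
The deformation is not new. It is applied to Kac modules in \cite{SuZ} and to
projective modules in \cite{Jan}, in both cases to study filtrations, and
deformation theory is suggested in \cite{BS} as an approach to endomorphism
algebras. The arc diagrams are those of Brundan and Stroppel \cite{BS}.

We first fix the notation and state the published results that we need.

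Write $\g=\mathfrak{gl}(m|n)=\g_-\oplus\g_0\oplus\g_+$, where $\g_0$ is the
even part and $\g_+$, $\g_-$ are the upper and lower odd blocks. A
representation is a finite-dimensional $\g$-module on which $\g_0$ integrates
to $U(m)\times U(n)$. A vector of weight
$(p|q)=(p_1,\dots,p_m|q_1,\dots,q_n)$ is given the parity of $|q|=\sum_jq_j$.
Nothing is lost, since every indecomposable representation satisfies this
rule up to an overall change of parity. We write $\Hom$ and $\End$ for
intertwiners and $\Lin$ for all linear maps.

Let $\lambda=(p|q)$ be dominant, so that $p$ and $q$ are non-increasing
sequences of integers of any sign. Let $L_0(\lambda)$ be the corresponding
irreducible $\g_0$-module, of dimension $d_pd_q$. The Kac module $K(\lambda)$
is induced from $L_0(\lambda)$, viewed as a module over $\g_0\oplus\g_+$ on
which $\g_+$ acts by zero. Its irreducible quotient is $L(\lambda)$, and
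$P(\lambda)$ is the projective cover of $L(\lambda)$. Replacing every $p_i$ by
$p_i+z$ gives modules $L_{0,z}(\lambda)$ and $K_z(\lambda)$.

A dominant weight is determined by the two sets of integers
\begin{equation}
x_i=p_i+1-i\quad(1\le i\le m),\qquad y_j=j-m-q_j\quad(1\le j\le n).
\end{equation}
Put
\[
A_\lambda=\{x_i\}\cap\{y_j\},\qquad B=\{x_i\}\setminus A_\lambda,\qquad
F=\{y_j\}\setminus A_\lambda .
\]
The number $r=|A_\lambda|$ is the atypicality, and the pair $(B,F)$ is the
\emph{core}. Integers outside $B\cup F$ are called \emph{sites}, and those in
$A_\lambda$ are \emph{occupied}. A site $c$ has the sign
\begin{equation}
s(c)=(-1)^{\,c+\#\{x\in B:\,x<c\}+\#\{y\in F:\,y>c\}},
\label{sign}
\end{equation}
which alternates from one site to the next.

Going through $A_\lambda$ in decreasing order, join each $a\in A_\lambda$ by
an \emph{arc} to the smallest unoccupied site $b>a$ that has not yet been
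used. The sites between $a$ and $b$ are joined among themselves, so each arc
has one positive and one negative end. Let $\Gamma_\lambda$ be the set of the
$r$ positive ends, and let $\bar c$ be the other end of the arc through $c$.
Finally, let $T_\lambda$ be the set of the $2^r$ weights $\nu$ with the same
core as $\lambda$ such that $A_\nu$ consists of one end of each arc of
$\lambda$.

The results that we quote are the following.

(i) \cite{Kac} Let $E_\pm$ be the product of the elements of a basis of
$\g_\pm$. These products can be normalized so that, for all $\lambda$ and $z$,
the highest weight vector $v$ of $K_z(\lambda)$ satisfies
\begin{equation}
E_+E_-\,v=\prod_{i,j}(x_i-y_j+z)\;v .
\label{kac}
\end{equation}
When the product is non-zero, $K_z(\lambda)$ is called typical. It is then
irreducible, and it splits off from any finite-dimensional module that is
semisimple over $\g_0$ and has it as a composition factor.

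(ii) \cite[Ch.~13]{Mus} For each $k\ge1$ there is a Casimir operator $C_k$
that acts on $K_z(\lambda)$ as $\sum_i(x_i+z)^k-\sum_jy_j^k$.

(iii) \cite{Bru}, \cite[Theorems 1.1 and 2.1]{BS} The module $P(\lambda)$ is
also the injective hull of $L(\lambda)$. Its character is the sum of the
characters of the $K(\nu)$ with $\nu\in T_\lambda$.

(iv) The space $\Hom(P(\mu),P(\lambda))$ is generated by one element as a
module over $\End P(\lambda)$. This is read off from
\cite[Theorem 1.1]{BS}. There a basis is obtained by superposing the arcs of
$\lambda$ and $\mu$ and labelling each closed circle by $1$ or $x$. The
endomorphism with a single label $x$, placed on an arc of $\lambda$, changes
the label of the circle through that arc from $1$ to $x$. Hence the diagram
with all labels equal to $1$ is a generator.

The only properties of $[dU]$ that we use are that it is left and right
invariant and that it does not annihilate all matrix elements. For a
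representation $M$ put $I_M=\int[dU]\,\D^M(U)$. This operator commutes with
intertwiners and satisfies $\xi I_M=I_M\xi=0$ for $\xi\in\g$. The first part of
the next lemma is essentially in \cite{SZ}, and the second is a form of
Higman's criterion \cite{Hig}.

\medskip\noindent
{\bf Lemma 1.} \emph{The measure can be normalized so that
$I_M=E_+E_-\Pi_0$ for every $M$, where $\Pi_0$ is the $\g_0$-equivariant
projector onto the $\g_0$-invariant vectors. If $M$ is projective, every
$\g$-invariant vector lies in the image of $I_M$.}

\smallskip\noindent
\emph{Proof.} Let $Q$ be induced from the trivial $\g_0$-module, with
generator $e$. By the Poincar\'e--Birkhoff--Witt theorem,
$Q=\Lambda\g_+\otimes\Lambda\g_-$, and $\g_+$ acts by exterior multiplication.
The vector $I_Qe$ is killed by $\g_+$, so it lies in $E_+\otimes\Lambda\g_-$.
It has weight zero, so $I_Qe=\kappa E_+E_-e$ for some number $\kappa$. Every
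$\g_0$-invariant vector of $M$ is the image of $e$ under an intertwiner, and
$I_M=I_M\Pi_0$ by right invariance. Hence $I_M=\kappa E_+E_-\Pi_0$. It follows
that $\kappa\neq0$, and we normalize it to $1$.

If $M$ is projective, it is injective by (iii). Given an invariant $u\in M$,
the map $I_Qe\mapsto u$ therefore extends to an intertwiner $f:Q\to M$. Then
$u=I_Mf(e)$. \hfill$\Box$
\medskip

For representations $V$, $V'$ and $X\in\Lin(V',V)$ we write
$\av{X}=I_{\Lin(V',V)}X$. This is an intertwiner. It vanishes for odd $X$, and
for even $X$ it is
\begin{equation}
\av{X}=\int[dU]\,\D^{V}(U)\,X\,\D^{V'}(U^{-1}).
\label{av}
\end{equation}
Orthogonality relations are obtained by taking for $X$ a matrix unit.

Our calculation rests on the following deformation. Let $R=\mathbb{C}[[z]]$,
and let $\KK$ be its field of fractions. Let $Q_z(\lambda)$ be the $\g$-module
over $R$ induced from the $\g_0$-module $L_{0,z}(\lambda)$. Over $\g_0$ it is
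a finite direct sum of modules $L_{0,z}(\nu)$, with the same multiplicities as
at $z=0$. By Frobenius reciprocity, $\Hom(Q_z(\mu),Q_z(\lambda))$ is therefore
a free $R$-module of finite rank. Setting $z=0$ in it, or extending scalars to
$\KK$, gives the full space of intertwiners of the resulting modules.

At $z=0$ the module $Q_z(\lambda)$ is projective and maps onto $L(\lambda)$,
so it has $P(\lambda)$ as a direct summand. Since $R$ is complete, the
corresponding idempotent lifts. We obtain a summand $\tilde P(\lambda)$ of
$Q_z(\lambda)$ that is free over $R$ and reduces to $P(\lambda)$. The
properties just stated pass to direct summands. Thus
\[
H_{\lambda\mu}=\Hom(\tilde P(\mu),\tilde P(\lambda))
\]
is free, reduces to $\Hom(P(\mu),P(\lambda))$ at $z=0$, and spans the
intertwiners over $\KK$.

In the space of linear maps between two deformed modules the shift by $z$
cancels. Over $\mathbb{C}$, this space is a union of representations of
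$U(m|n)$. So $\av{X}$ is defined on it and has the same invariance properties.
By Lemma 1 the average is linear over $R$ or $\KK$, and it commutes with
setting $z=0$.

\medskip\noindent
{\bf Lemma 2.} \emph{We have
$\tilde P(\lambda)\otimes\KK=\bigoplus_{\nu\in T_\lambda}K_z(\nu)$. For a site
$c$, let $N_c$ be the operator that acts on $K_z(\nu)$ as the scalar
$N_c(\nu)$, equal to $z$ if $c\in A_\nu$ and to $0$ otherwise. Then $N_c$
preserves $\tilde P(\lambda)$.}

\smallskip\noindent
\emph{Proof.} A non-zero submodule of $K_z(\nu)$ contains $E_-v$. Over $\KK$
it then contains $v$, by (\ref{kac}), so $K_z(\nu)$ is irreducible. Each
composition factor of $\tilde P(\lambda)\otimes\KK$ is a quotient of some
$K_z(\nu)$, and hence equals it. Comparison of characters with (iii) shows
that the factors are the $K_z(\nu)$ with $\nu\in T_\lambda$, each occurring
once.

By (ii), the eigenvalue of $C_k$ on such a factor is
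\[
\sum_{x\in B}(x+z)^k-\sum_{y\in F}y^k+\sum_c\frac{(c+z)^k-c^k}{z}\,N_c(\nu),
\]
where $c$ runs over the $2r$ ends of the arcs of $\lambda$. For
$k=1,\dots,2r$ the coefficients of the $N_c(\nu)$ form a square matrix over
$R$. At $z=0$ it becomes $(kc^{k-1})$, which is a Vandermonde matrix with
rescaled rows. It is therefore invertible over $R$. Hence, for each end $c$,
some $R$-linear combination of $1,C_1,\dots,C_{2r}$ has the eigenvalue
$N_c(\nu)$ on every factor. These central operators separate the factors,
which gives the direct sum. They then coincide with the $N_c$, and they
preserve $\tilde P(\lambda)$. For all other sites $N_c=0$. \hfill$\Box$
\medskip

In particular, $H_{\lambda\mu}$ has rank $|T_\lambda\cap T_\mu|$. We use the
same symbol for an operator and for its reduction at $z=0$. On
$\tilde P(\lambda)$ we have $N_c^2=zN_c$ and $N_c+N_{\bar c}=z$. On
$P(\lambda)$ we therefore have
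\begin{equation}
C_k=\sum_{x\in B}x^k-\sum_{y\in F}y^k+k\sum_c c^{\,k-1}N_c,\qquad
N_c^2=0,\qquad N_{\bar c}=-N_c .
\label{casimir}
\end{equation}
The first equation, for $k=1,\dots,2r$, determines the $N_c$ from the Casimir
operators without reference to the deformation. For a set $S$ of sites we put
$N_S=\prod_{c\in S}N_c$.

We now evaluate (\ref{av}) in order of increasing generality.

\subsubsection*{a) Case of typical Kac modules}

Let $K_z(\nu)$ and $K_z(\nu')$ be typical, where $z$ is either a complex
number or the variable of $\KK$. If $\nu\neq\nu'$ there is no non-zero
intertwiner between them, so all averages vanish. If $\nu=\nu'$, Schur's lemma
gives $\av{X}=\Str(YX)\,1$ for a fixed $Y$. By right invariance $Y$ is an
intertwiner, and hence a scalar $\alpha_\nu(z)$.

To find it, let $X$ be the projector onto $L_{0,z}(\nu)$ along
$\g_-K_z(\nu)$. It is $\g_0$-invariant, and $\Str X=(-1)^{|q|}d_pd_q$. Since
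$X\g_-=0$, the adjoint action of $E_-$ sends $X$ to $E_-X$. Since $\g_+v=0$,
Lemma 1 then gives $\av{X}v=E_+E_-v$. By (\ref{kac}),
\begin{equation}
\av{X}=\alpha_\nu(z)\,\Str(X)\,1,\qquad
\alpha_\nu(z)=\frac{(-1)^{|q|}}{d_p\,d_q}\prod_{i,j}(x_i-y_j+z).
\label{typ}
\end{equation}

At $z=0$ this is the known typical coefficient. For a tableau that contains
the $m\times n$ rectangle, the numbers $x_i-y_j$ are the hook lengths of the
boxes of the rectangle. The hook formula then turns (\ref{typ}) into the
expression of \cite{AMU1}, so our normalization of $[dU]$ agrees with theirs.

We need to separate the dependence of (\ref{typ}) on the core from its
dependence on $A_\nu$. Let $\Delta(S)$ be the product of the positive
differences of the elements of $S$, and let $G_m=\prod_{k=1}^{m-1}k!$. Weyl's
formula gives $d_p=\Delta(B\cup A_\nu)/G_m$ and
$d_q=\Delta(F\cup A_\nu)/G_n$. Each $c\in A_\nu$ contributes to (\ref{typ}) a
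factor $z$, together with the factors
\[
\frac{x-c+z}{|x-c|}\quad(x\in B),\qquad \frac{c-y+z}{|c-y|}\quad(y\in F).
\]
Each pair $c<c'$ in $A_\nu$ contributes $-1+z^2/(c-c')^2$. Also
$|q|=n(n+1)/2-mn-\sum_jy_j$. Collecting the signs by means of (\ref{sign}), we
find
\begin{equation}
\alpha_\nu(z)=\bar\alpha(z)\;\Omega(\nu)\prod_{c\in A_\nu}\big(s(c)\,z\big).
\label{factor}
\end{equation}
Here
\begin{equation}
\bar\alpha(z)=(-1)^{mn+\frac{n(n+1)}2+\frac{r(r-1)}2+\sum_{y\in F}y}\;
\frac{G_m\,G_n}{\Delta(B)\,\Delta(F)}\prod_{x\in B,\;y\in F}(x-y+z),
\label{abar}
\end{equation}
and $\Omega(\nu)$ is the eigenvalue on $K_z(\nu)$ of the operator
\begin{equation}
\Omega=\prod_c\Big[\prod_{x\in B}\Big(1+\frac{N_c}{x-c}\Big)
\prod_{y\in F}\Big(1+\frac{N_c}{c-y}\Big)\Big]
\prod_{c<c'}\Big(1-\frac{N_cN_{c'}}{(c-c')^2}\Big),
\label{omega}
\end{equation}
in which $c$ and $c'$ run over all sites. The number
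$\bar\alpha=\bar\alpha(0)$ depends only on the core. It is non-zero because
$B$ and $F$ are disjoint.

\subsubsection*{b) Case of arbitrary atypicality}

By Lemma 2, $\Omega$ acts on $\tilde P(\lambda)$. By (\ref{casimir}), at $z=0$
it becomes $e^{-W}$, where
\begin{equation}
W=\sum_{c\in\Gamma_\lambda}v_c\,N_c
+\sum_{\substack{c,c'\in\Gamma_\lambda\\ c<c'}}w_{cc'}\,N_cN_{c'}
\label{W}
\end{equation}
and
\begin{align}
v_c&=\sum_{x\in B}\Big(\frac1{c-x}-\frac1{\bar c-x}\Big)
-\sum_{y\in F}\Big(\frac1{c-y}-\frac1{\bar c-y}\Big),\label{v}\\
w_{cc'}&=\frac1{(c-c')^2}+\frac1{(\bar c-\bar c')^2}
-\frac1{(c-\bar c')^2}-\frac1{(\bar c-c')^2}.\label{w}
\end{align}
In particular, $\Omega$ is invertible over $R$.

\subsubsection*{b.1) The case of a single $P(\lambda)$}

We claim that every linear map $X$ of $P(\lambda)$ into itself satisfies
\begin{equation}
\av{X}=\bar\alpha\;e^{-W}\sum_{S\subseteq\Gamma_\lambda}
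N_S\,\Str\big(X\,N_{\Gamma_\lambda\setminus S}\big).
\label{diag}
\end{equation}
Lift $X$ to an $R$-linear map of $\tilde P(\lambda)$, and let $e_\nu$ be the
projector onto $K_z(\nu)$ over $\KK$. By case a),
\begin{equation}
\av{X}=\sum_{\nu\in T_\lambda}\alpha_\nu(z)\,e_\nu\,\Str(Xe_\nu).
\label{split}
\end{equation}
The $e_\nu$ may have poles at $z=0$, so we first rewrite the sum.

Let $\nu,\nu'\in T_\lambda$ and $c\in\Gamma_\lambda$. The quantity
$N_c(\nu)+N_c(\nu')-z$ vanishes if $\nu$ and $\nu'$ occupy different ends of
the arc through $c$. If they occupy the same end $a$, it equals $s(a)z$. (This
expression is familiar as the coproduct of the unit in the Frobenius algebra
$R[N]/(N^2-zN)$ of link homology \cite{Kho}.) Consequently
\begin{equation}
\prod_{c\in\Gamma_\lambda}\big(N_c(\nu)+N_c(\nu')-z\big)
=\delta_{\nu\nu'}\prod_{a\in A_\nu}\big(s(a)\,z\big).
\label{delta}
\end{equation}
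Multiply (\ref{delta}) by $\bar\alpha(z)\Omega(\nu)\,e_\nu\Str(Xe_{\nu'})$ and
sum over $\nu$ and $\nu'$. By (\ref{factor}), the right side gives
(\ref{split}). Expanding the product on the left side, we obtain
\[
\av{X}=\bar\alpha(z)\,\Omega\sum_{S\subseteq\Gamma_\lambda}N_S\,
\Str\Big(X\prod_{c\in\Gamma_\lambda\setminus S}(N_c-z)\Big).
\]
By Lemma 2 every factor is now defined over $R$. Setting $z=0$ proves
(\ref{diag}).

It follows that \emph{the $N_S$ with $S\subseteq\Gamma_\lambda$ form a basis
of $\End P(\lambda)$}. Indeed, $P(\lambda)\otimes P(\lambda)^*$ is projective,
so the identity is an average by Lemma 1. If $N_{\Gamma_\lambda}$ were zero,
(\ref{diag}) would make every average nilpotent. Hence
$N_{\Gamma_\lambda}\neq0$. Suppose that $\sum a_SN_S=0$, and let $S_0$ be
minimal with $a_{S_0}\neq0$. Multiplication by
$N_{\Gamma_\lambda\setminus S_0}$ gives $a_{S_0}N_{\Gamma_\lambda}=0$, a
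contradiction. So the $N_S$ are independent, and their number $2^r$ is the
rank of $H_{\lambda\lambda}$. The abstract structure of this algebra is known
from \cite{BS}. What we need here is that the $N_c$ generate it.

\subsubsection*{b.2) The case of arbitrary $P(\lambda)$ and $P(\mu)$}

Suppose that $\lambda$ and $\mu$ have the same core. Consider the graph whose
edges are the arcs of $\lambda$ and the arcs of $\mu$, and whose vertices are
their ends. A common arc counts as two edges. Each component is a path or a
closed loop. Let $\ell$ be the number of loops. Mark one positive vertex on
each loop, and let $\Gamma_*\subseteq\Gamma_\lambda$ be the set of marked
vertices. Define on $P(\lambda)$
\begin{equation}
\Theta=\prod_{c\in\Gamma_\lambda\setminus\Gamma_*}(N_c+N_c^*),
\label{theta}
\end{equation}
where $N_c^*=N_{c^*}$ if $c$ lies on a loop with marked vertex $c^*$, and
$N_c^*=0$ if $c$ lies on a path. We can now state the main result.

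\medskip\noindent
{\bf Theorem.} \emph{Let $\lambda$ and $\mu$ be dominant weights. Suppose that
they have the same core and that every path has an even number of edges. Let
$\phi$ be any generator of $\Hom(P(\mu),P(\lambda))$ over $\End P(\lambda)$.
Then there is exactly one $\psi\in\Hom(P(\lambda),P(\mu))$ with
$\phi\psi=\Theta$, and}
\begin{multline}
\int[dU]\,\D^{P(\lambda)}_{IJ}(U)\,\D^{P(\mu)}_{LK}(U^{-1})\\
=(-1)^{\epsilon_J}\,\bar\alpha\sum_{S\subseteq\Gamma_*}
\big(e^{-W}N_S\,\phi\big)_{IK}\,\big(\psi\,N_{\Gamma_*\setminus S}\big)_{LJ},
\label{main}
\end{multline}
\emph{with $\bar\alpha$ given by (\ref{abar}) at $z=0$ and $W$ by
(\ref{W})--(\ref{w}). For all other pairs $\lambda$, $\mu$ the integral
vanishes.}
\medskip

When $\mu=\lambda$ we have $\Gamma_*=\Gamma_\lambda$ and $\Theta=1$, and the
choice $\phi=\psi=1$ gives back (\ref{diag}). The proof has three steps.

\emph{Step 1: the common weights.} Let $T=T_\lambda\cap T_\mu$. This set is
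empty if the cores differ. If they agree, a weight $\nu$ with that core lies
in $T$ exactly when $A_\nu$ consists of vertices of degree two and contains
exactly one end of every edge. On a path this forces the second, fourth,
\dots\ vertices to be the occupied ones, which is possible exactly when the
number of edges is even. On a loop, the occupied vertices are either all the
positive ones or all the negative ones.

If $T$ is empty, then $H_{\lambda\mu}=0$ and all averages vanish. This proves
the last assertion. Otherwise $|T|=2^\ell$, which we assume from now on.

On $\tilde P(\lambda)$, define $N_c^*=N_{c^*}$ for $c$ on a loop. For $c$ on a
path, let $N_c^*$ be the constant, $0$ or $z$, that $N_c$ takes on $T$. Put
\[
\tilde\Theta=\prod_{c\in\Gamma_\lambda\setminus\Gamma_*}(N_c+N_c^*-z),
\]
which reduces to $\Theta$. For $\nu\in T_\lambda$, the eigenvalue
$\tilde\Theta(\nu)$ is non-zero exactly when $N_c(\nu)=N_c^*(\nu)$ for all
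$c\in\Gamma_\lambda\setminus\Gamma_*$. These equations have $2^\ell$ solutions
in $T_\lambda$, and every element of $T$ is one of them. Hence $\tilde\Theta$
is supported on $T$. For $\nu,\nu'\in T$, the argument that gave (\ref{delta})
now gives
\begin{equation}
\tilde\Theta(\nu')\prod_{c\in\Gamma_*}\big(N_c(\nu)+N_c(\nu')-z\big)
=\delta_{\nu\nu'}\prod_{a\in A_\nu}\big(s(a)\,z\big),
\label{delta2}
\end{equation}
because two distinct elements of $T$ differ at some marked vertex.

\emph{Step 2: the relation over $\KK$.} Lift $\phi$ to $H_{\lambda\mu}$. By
case b.1) and Nakayama's lemma, the maps $N_S\phi$ with
$S\subseteq\Gamma_\lambda$ span $H_{\lambda\mu}$. Since $N_c\phi=N_c^*\phi$,
those with $S\subseteq\Gamma_*$ suffice. Their number is the rank $2^\ell$, so
they form a basis over $R$.

Over $\KK$ write $\phi=\sum_{\nu\in T}\phi_\nu$, where $\phi_\nu$ maps the copy
of $K_z(\nu)$ in $\tilde P(\mu)\otimes\KK$ to the copy in
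$\tilde P(\lambda)\otimes\KK$. The $N_S\phi$ span all intertwiners, so no
$\phi_\nu$ is zero. Let $\phi_\nu^{-1}$ be the inverse isomorphism, extended
by zero on the other summands, and put
\[
\psi=\sum_{\nu\in T}\tilde\Theta(\nu)\,\phi_\nu^{-1}.
\]
Then $\phi\psi=\tilde\Theta$. For an $R$-linear map
$X:\tilde P(\mu)\to\tilde P(\lambda)$, case a) gives
\[
\av{X}=\sum_{\nu\in T}\alpha_\nu(z)\,\phi_\nu\,\Str(X\phi_\nu^{-1}).
\]
Multiply (\ref{delta2}) by
$\bar\alpha(z)\Omega(\nu)\,\phi_\nu\Str(X\phi_{\nu'}^{-1})$, sum over $\nu$
and $\nu'$, and use (\ref{factor}). The result is
\begin{equation}
\av{X}=\bar\alpha(z)\,\Omega\sum_{S\subseteq\Gamma_*}N_S\,\phi\;
\Str\Big(X\psi\prod_{c\in\Gamma_*\setminus S}(N_c-z)\Big).
\label{generic}
\end{equation}

\emph{Step 3: setting $z=0$.} We must show that $\psi$ has no pole. The
average $\av{X}$ belongs to $H_{\lambda\mu}$, and so does
$\bar\alpha(z)^{-1}\Omega^{-1}\av{X}$. The coordinates of the latter in the
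basis $N_S\phi$ therefore lie in $R$. By (\ref{generic}), the coordinate with
$S=\Gamma_*$ is $\Str(X\psi)$. As $X$ is arbitrary, all matrix elements of
$\psi$ lie in $R$.

We may thus set $z=0$ in $\phi\psi=\tilde\Theta$ and in (\ref{generic}).
Taking for $X$ the matrix unit with indices $J,L$ gives (\ref{main}) when
$\epsilon_J=\epsilon_L$. When $\epsilon_J\neq\epsilon_L$ both sides vanish,
the left one by right invariance under $\mathrm{diag}(1_m,-1_n)$.

It remains to prove that $\psi$ is unique. Composition with $\phi$ maps the
$2^\ell$-dimensional space $\Hom(P(\lambda),P(\mu))$ into $\End P(\lambda)$.
Its image contains the $2^\ell$ elements $\Theta N_S$ with
$S\subseteq\Gamma_*$. These are independent, because $\Theta N_S$ equals
$N_{\Gamma_\lambda\setminus\Gamma_*}N_S$ plus monomials that are not divisible
by $N_{\Gamma_\lambda\setminus\Gamma_*}$. So composition with $\phi$ is
injective. \hfill$\Box$

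\subsubsection*{b.3) The case of arbitrary representations}

Let $V$ and $V'$ be any two representations. By (iii) there are a surjection
$\pi:\bigoplus_iP(\lambda_i)\to V$ and an embedding
$\iota:V'\to\bigoplus_jP(\mu_j)$. Every $X\in\Lin(V',V)$ has the form
$\pi X'\iota$, and then
\begin{equation}
\av{X}=\pi\,\av{X'}\,\iota .
\label{all}
\end{equation}
The Theorem gives each block of $\av{X'}$, and hence the orthogonality
relations for $V$ and $V'$.

The result is especially simple for $V=L(\lambda)$ and $V'=P(\mu)$. All
averages vanish unless $\mu=\lambda$. The projection
$\pi:P(\lambda)\to L(\lambda)$ satisfies $\pi N_c=0$, since $N_c$ is
nilpotent. For an embedding $\jmath:L(\lambda)\to P(\lambda)$, the
endomorphism $\jmath\pi$ is thus killed by every $N_c$. By case b.1) it is a
non-zero multiple of $N_{\Gamma_\lambda}$, and we normalize $\jmath$ by
$\jmath\pi=N_{\Gamma_\lambda}$. Only the term $S=\emptyset$ of (\ref{diag})
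survives in (\ref{all}), and we get
\begin{equation}
\int[dU]\,\D^{L(\lambda)}_{IJ}(U)\,\D^{P(\mu)}_{LK}(U^{-1})
=(-1)^{\epsilon_J}\,\bar\alpha\;\delta^{\lambda\mu}\,\pi_{IK}\,\jmath_{LJ}.
\label{irr}
\end{equation}
So every irreducible representation obeys a relation of the form (\ref{old})
with a non-zero coefficient, provided that it is paired with its projective
cover. For $r=0$ we have $P(\lambda)=L(\lambda)$, and (\ref{irr}) is
(\ref{old}). For $r>0$ we have $\pi\jmath=0$, which explains why the
coefficient in (\ref{old}) vanishes.

\bigskip
Eq.~(\ref{diag}) also yields the quantities that take the place of the
dimensions in Schur's relations. A modified trace \cite{GKP} is a family of
linear functionals $t_P$ on $\End P$, for projective $P$, with two properties.
It is cyclic, and $t_{P\otimes V}(f)=t_P(\Str_Vf)$, where $\Str_V$ is the
partial supertrace. For $\mathfrak{gl}(m|n)$ it is unique up to a factor
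\cite{GKP}. We claim that it is given by
\begin{equation}
t_{P(\lambda)}(f)=\bar\alpha^{-1}\times
\big(\text{coefficient of $N_{\Gamma_\lambda}$ in $e^{W}f$}\big).
\label{mtrace}
\end{equation}
To see this, extend (\ref{mtrace}) to direct sums by adding over the diagonal
blocks. By (\ref{diag}), $t_P(\av{X})=\Str X$ for all $X$. By Lemma 1, every
intertwiner between projective representations is an average. Averaging
commutes with composition by intertwiners and with $\Str_V$. Both properties
of $t$ therefore follow from those of the ordinary supertrace.

Taking $f=1$ and expanding the exponential, we obtain the modified dimension
\begin{equation}
\mathsf{d}\big(P(\lambda)\big)=\frac1{\bar\alpha}\sum_{\sigma}\;
\prod_{\{c\}\in\sigma}v_c\prod_{\{c,c'\}\in\sigma}w_{cc'},
\label{mdim}
\end{equation}
where $\sigma$ runs over the partitions of $\Gamma_\lambda$ into singletons
and pairs. For $r=0$ this is the typical formula of \cite{GP,GKP}.

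As a check, take the trivial weight of $U(2|2)$. The core is empty,
$\bar\alpha=1$, and the arcs are $(0,1)$ and $(-1,2)$. So (\ref{mdim}) gives
\[
\mathsf{d}(P(0))=w_{02}=\tfrac14+\tfrac14-1-1=-\tfrac32 .
\]
On the other hand, the characters in (iii) show that
\[
P(0,0|0,-1)\otimes\mathbb{C}^{2|2}
=P(0)\oplus K(0,0|1,-1)\oplus K(3,1|{-2},-2).
\]
The left side has modified dimension zero, since $\mathbb{C}^{2|2}$ has
superdimension zero. Both Kac modules are typical, with $\alpha=4/3$ by
(\ref{typ}). Hence $\mathsf{d}(P(0))=-\frac34-\frac34$, in agreement with
(\ref{mdim}).

We close with the completeness relation. Let $U_{00}$ be the upper left
$m\times m$ block of $U$, and let $s\chi_{\nu,z}$ be the supercharacter of
$K_z(\nu)$ for complex $z$. Both $(\det U_{00})^z$ and $s\chi_{\nu,z}$ are
defined on the covering of $U(m|n)$ on which $\log\det U_{00}$ is
single-valued. The product $(\det U_{00})^z\,s\chi_{\nu,z}(U^{-1})$ descends
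to $U(m|n)$. For every linear combination $f$ of matrix elements of
representations,
\begin{equation}
f(1)=\sum_{\nu}\ \operatorname*{Res}_{z=0}\ \frac{1}{z\,\alpha_\nu(z)}
\int[dU]\,f(U)\,(\det U_{00})^z\,s\chi_{\nu,z}(U^{-1}).
\label{complete}
\end{equation}
The sum runs over all dominant weights, and only finitely many terms are
non-zero.

For the proof, fix $z\notin\mathbb{Z}$ and put $h=(\det U_{00})^zf$. The right
translates of $h$ by the even subgroup span a module $M_0\otimes\det^z$, where
$M_0$ is finite-dimensional and independent of $z$. The $\g$-module that they
generate is a quotient of the module induced from $M_0\otimes\det^z$. All its
composition factors are typical. By (i) it is, up to parity, a direct sum of
modules $K_z(\nu)$, with $\nu$ in a finite set independent of $z$. Since
$h(U)$ is the value at the identity of the translate of $h$ by $U$, the
function $h$ is a linear combination of matrix elements of these modules.
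Applying (\ref{typ}) to each matrix element gives
\[
f(1)=h(1)=\sum_\nu\frac1{\alpha_\nu(z)}\int[dU]\,h(U)\,s\chi_{\nu,z}(U^{-1}),
\]
and the terms outside the finite set vanish. The integrals are entire in $z$,
because $\g$ acts on $K_z(\nu)$ by matrices that are polynomial in $z$. The
zeros of $\alpha_\nu(z)$ are integers. Averaging over the circle $|z|=1/2$
proves (\ref{complete}).

A typical weight contributes to (\ref{complete}) the classical term
$\alpha_\nu(0)^{-1}\int[dU]\,f(U)\,s\chi_{\nu,0}(U^{-1})$. A weight of
atypicality $r$ contributes derivatives in $z$ up to order $r$. These are the
terms that an expansion based on (\ref{old}) alone would miss.

\end{document}
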